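\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.08in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\calX}{\mathcal X}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\calV}{\mathcal V}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\calD}{\mathcal D}
\newcommand{\calK}{\mathcal K}
\newcommand{\calT}{\mathcal T}
\newcommand{\hPhi}{\widehat\Phi}
\newcommand{\e}{\mathrm e}
\newcommand{\CH}{\widehat{\mathrm{CH}}{}^1}
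\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Arithmetic doubling on all modular curves]
{Arithmetic theta products and doubling on all modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G18, 11F37, 11F67}

\begin{abstract}
We prove the arithmetic doubling identity on every modular curve and for
every pair of Schwartz functions. The special divisors are Zariski closures
on the Katz--Mazur model. With an explicit vertical correction at index zero,
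their generating series is modular of weight $3/2$. The product of two such
series is the diagonal restriction of the central derivative of a genus-two
Eisenstein series. Its section differs from the standard one by an elementary
greatest-common-divisor factor.

We show that this factor cannot be omitted in general, and that it can be
omitted at each prime where the lattice contains a unimodular hyperbolic
plane. This gives the vector-valued identity on $X_0(N)$ for all $N$, with the
standard section. Its zero component is a recent theorem of Du. We also obtain
a N\'eron--Tate inner product formula without a newform hypothesis.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Special divisors on a modular curve are indexed by a rational number and by a
Schwartz function on a ternary quadratic space. Equipped with Kudla's Green
functions, they are the coefficients of an arithmetic theta series. Kudla's
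program predicts that the intersection number of two such series comes from
the derivative of a genus-two Eisenstein series. Du \cite{Du} proved this
arithmetic doubling identity on $X_0(N)$ for one Schwartz function, the
characteristic function of a particular lattice. Here we allow every
congruence level and every Schwartz function.

Two new points arise in this generality. The constant term of the theta series
needs vertical components, even if the Schwartz function vanishes at the
origin. Moreover, the identity is false for the standard Eisenstein section,
so the correct section has to be found. Both corrections turn out to be
explicit.

We begin with the statement, then describe earlier work, the method, and an
application to heights.

\subsection*{The main identity}
Fix $N\geq1$ and put
\[
 V=\{x\in M_2(\Q):\tr x=0\},\qquad Q(x)=N\det x,\qquad
 (x,x')=Q(x+x')-Q(x)-Q(x').
\]
Every isotropic rational quadratic space of signature $(1,2)$ has this form.
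The group $\GL_2$ acts by conjugation. For an even lattice $L\subset V$ with
dual $L'$, let $\calS_L\subset\calS(V(\A_f))$ be the span of the functions
$1_{\mu+\widehat L}$, $\mu\in L'/L$. Any two Schwartz functions lie in a common
$\calS_L$.

Let $\omega$ be the Weil representation for the standard character
$\prod_v\e_v$ of $\A/\Q$, where $\e_\infty(t)=\e(t)=e^{2\pi it}$. Write
$j(\gamma,\cdot)$ for the automorphy factor of weight $1/2$. A family
$F(\tau,\varphi)$, smooth in $\tau\in\mathbb H$ and linear in $\varphi$, is called
\emph{modular} if
\[
 F(\gamma\tau,\omega(\gamma)\varphi)=j(\gamma,\tau)^3F(\tau,\varphi)
\]
for all $\gamma\in\Mp_2(\Z)$ and all rational translations $\gamma$. The
condition for translations says that the $m$th Fourier coefficient depends
only on the restriction of $\varphi$ to the quadric $Q=m$.

Call a positive integer $R$ \emph{admissible for $L$} if
$R\,Q(L_p')\subset\Z_p$ at every prime $p$ for which $L_p$ contains no unimodular
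hyperbolic plane. The level of $L$ is always admissible. For
$\gamma\in\Sp_4(\Z)$ with lower blocks $(c_{ij})$ and $(d_{ij})$, put
\begin{equation}\label{eq:kappa}
 \delta(\gamma)=c_{11}d_{21}-c_{21}d_{11},\qquad
 \kappa_R(\gamma)=\gcd(\delta(\gamma),R)
   \prod_{\substack{p\mid R\\ v_p(\delta(\gamma))\geq v_p(R)}}p^{1/(p-1)}.
\end{equation}
With $P$ the Siegel parabolic, define by analytic continuation
\begin{equation}\label{eq:Eis}
 \mathcal E_R(Z,s,\varphi)=\sum_{\gamma\in P(\Z)\backslash\Sp_4(\Z)}
  \kappa_R(\gamma)^s\,(\omega(\gamma)\varphi)(0)\,j(\gamma,Z)^{-3}
  \det(\operatorname{Im}\gamma Z)^{s/2}.
\end{equation}
For $R=1$ this is the standard incoherent Eisenstein series.

For an open subgroup $U\subset\GL_2(\widehat\Z)$, let $\calX_U$ be the
compactified modular stack of level $U$ over $\Z$, defined by normalization.
The arithmetic special divisors $\widehat Z(m,v,\varphi)$ are specified in
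Definition~\ref{def:coefficients}.

\begin{theorem}[Arithmetic doubling for all Schwartz functions]\label{thm:main}
Let $L\subset V$ be an even lattice and let $R$ be admissible for $L$. Let
$\varphi_1,\varphi_2\in\calS_L$ be fixed by $U$. The series
\[
 \hPhi(\tau,\varphi_i)=\sum_{m\in\Q}\widehat Z(m,v,\varphi_i)q^m,
 \qquad q=\e(\tau),\quad v=\operatorname{Im}\tau,
\]
converge locally uniformly in $\CH(\calX_U)_\C$, and $\hPhi$ is modular. For all
$\tau_1,\tau_2\in\mathbb H$, the complex-bilinear Gillet--Soul\'e pairing satisfies
\begin{equation}\label{eq:main}
 \bigl\langle\hPhi(\tau_1,\varphi_1),\hPhi(\tau_2,\varphi_2)\bigr\rangle_{\rm GS}
 =\frac{[\GL_2(\widehat\Z):U]}{24}\,
 \partial_s\mathcal E_R\bigl(\diag(\tau_1,\tau_2),s,
                \varphi_1\otimes\varphi_2\bigr)\Big|_{s=0}.
\end{equation}
\end{theorem}

Modularity is Theorem~\ref{thm:modularity}, and the identity is proved in
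Section~\ref{sec:global}.

The lattice $L_N=\{\smat b{a/N}c{-b}:a,b,c\in\Z\}$ contains a hyperbolic plane,
so $R=1$ is admissible for it. Put $\varphi_\mu=1_{\mu+\widehat L_N}$ and
$\psi(N)=N\prod_{p\mid N}(1+p^{-1})$.

\begin{corollary}[The vector-valued identity on $X_0(N)$]\label{cor:X0}
For every $N$ and all $\mu_1,\mu_2\in L_N'/L_N$, one has on $\calX_0(N)$
\[
 \bigl\langle\hPhi(\tau_1,\varphi_{\mu_1}),
             \hPhi(\tau_2,\varphi_{\mu_2})\bigr\rangle_{\rm GS}
 =\frac{\psi(N)}{24}\,\partial_s\mathcal E_1\bigl(\diag(\tau_1,\tau_2),s,
       \varphi_{\mu_1}\otimes\varphi_{\mu_2}\bigr)\Big|_{s=0}.
\]
The case $\mu_1=\mu_2=0$ is the doubling identity of \cite[Theorem~1.1]{Du}.
\end{corollary}

\begin{proposition}[The standard section does not suffice]\label{prop:sharp}
For every $N$ and every prime $p$ there are $\varphi_1,\varphi_2$, both equal to
$\varphi_0$ away from $p$, for which \eqref{eq:main} fails with $R=1$.
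\end{proposition}

Both statements are proved in Section~\ref{subsec:consequences}.

\subsection*{Relation to earlier doubling and Siegel--Weil formulas}
Kudla \cite{Ku} proposed the identity and compared the nonsingular terms at
infinity and at good primes. Kudla--Rapoport--Yang proved it for Shimura
curves attached to maximal orders, using nonstandard sections at the ramified
primes \cite[Theorem~C]{KRY}. On $X_0(N)$, Du--Yang proved vector-valued
modularity for squarefree $N$ \cite{DY}. The genus-two degree formulas of
Sankaran--Shi--Yang \cite{SSY} and Zhu \cite{Zhu1,Zhu2} concern $\varphi_0$.
The closest result is Du's product formula \cite{Du}, which also concerns
$\varphi_0$. Its proof compares all Fourier coefficients, including those with
common CM components and those supported at the cusps. Our proof does not use
these comparisons.

Several of our tools come from earlier work. The intersection formula of
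Section~\ref{sec:LT} is essentially the height-two case of Q.~Li's formula
\cite{Li}; see also \cite{HL}. We prove it by his method, because we need its
exact constant for arbitrary weights, including at $p=2$. Test functions with
regular support are used as in Yuan--Zhang--Zhang \cite{YZZ}. Modularity is
checked on coordinates as in \cite[Chapter~4]{KRY}, and
Lemma~\ref{lem:cusp} extends an observation made in \cite{Du} for $\varphi_0$.
Unary theta series were found among the vertical coordinates of twisted
divisors at squarefree level in \cite{Du2}.

\subsection*{From proper intersections to the full identity}
Near the locus $\delta=0$, the factor $\kappa_R$ replaces the valuation of $\delta$
by its local average. The Fourier transform of the valuation is a multiple of
$|r|^{-1}$, and the same kernel computes intersections of CM divisors on the
Lubin--Tate tower. This matches the proper intersections at every prime.

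The Siegel--Weil formula shows that the difference of the two sides of
\eqref{eq:main} is holomorphic. The local comparison then shows that it
vanishes when $\varphi_1\otimes\varphi_2$ has regular support at two primes. Local
Fourier transforms reduce the general case to this one. Consequently no
improper intersection has to be evaluated.

\subsection*{The height formula}
Let $\Phi_{\rm MW}(\tau,\varphi)$ be the generating series of the Jacobian classes
of the special divisors, made of degree zero by subtracting cusps. Let
$\Gamma\subset\Mp_2(\Z)$ be a congruence subgroup fixing $\varphi_1$ and $\varphi_2$. For
$f\in S_{3/2}(\Gamma)$ put
\[
 \theta(f,\varphi_i)=\int_{\Gamma\backslash\mathbb H}
       \Phi_{\rm MW}(\tau,\varphi_i)\overline{f(\tau)}v^{3/2}\,d\mu(\tau).
\]
We normalize the bilinear N\'eron--Tate pairing $H_{\rm NT}$ as
$-\langle\ ,\ \rangle_{\rm GS}$ on admissible extensions to $\calX_U$.

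\begin{corollary}[Heights without a newform hypothesis]\label{cor:height}
Let $f_1,f_2\in S_{3/2}(\Gamma)$, with $f_1$ orthogonal to all unary theta series.
Then
\[
 H_{\rm NT}\bigl(\theta(f_1,\varphi_1),\theta(f_2,\varphi_2)\bigr)
 =-\frac{[\GL_2(\widehat\Z):U]}{24}\int_{(\Gamma\backslash\mathbb H)^2}
  \calK(\tau_1,\tau_2)\overline{f_1(\tau_1)f_2(\tau_2)}
  (v_1v_2)^{3/2}\,d\mu_1d\mu_2,
\]
where $\calK$ is the derivative on the right of \eqref{eq:main}.
\end{corollary}

We do not evaluate the ramified factors of this doubling integral. Nor do we
treat compact Shimura curves, or genus-two degrees away from the diagonal.

\subsection*{Organization}
Section~\ref{sec:coefficients} defines the coefficients and restricts them to
the cusps. Section~\ref{sec:modularity} proves modularity.
Sections~\ref{sec:Eis} and~\ref{sec:LT} contain the analytic and geometric
local calculations. Section~\ref{sec:global} proves the identity and its
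consequences.

\section{Arithmetic coefficients and boundary conventions}
\label{sec:coefficients}

\subsection{The integral model}
Let $M$ be divisible by two coprime integers $\geq3$. Let $U(M)$ be the principal
congruence subgroup and put $d_M=\#\GL_2(\Z/M)$. Let $\calX$ be the compactified
moduli scheme of elliptic curves $E$ with a Drinfeld basis $\eta$ of $E[M]$.

We use the following facts from \cite[Chapters~5, 10 and~13]{KM}. The scheme
$\calX$ is regular. It is projective and flat over $\Z[\zeta_M]$, has geometrically
connected fibres, and is smooth away from $M$. Its boundary is a disjoint union
of sections, the \emph{closed cusps}, with completions $\Z[\zeta_M][[q^{1/M}]]$.
If $p^n\Vert M$, the fibre at a prime $\mathfrak p\mid p$ has one component
$\mathcal C_{\mathfrak p,\ell}$ for each $\ell\in\mathbb P^1(\Z/p^n)$. These meet only
at supersingular points. An ordinary point lies on the component for which
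$\eta(\ell)$ is contained in the formal group. For a function $u$ on
$\mathbb P^1(\Z/p^n)$, let $\calV_p(u)$ be obtained from $\dv(p)$ by multiplying the
coefficient of each $\mathcal C_{\mathfrak p,\ell}$ by $u(\ell)$.

Let $Y\subset\calX_\Q$ be the complement of the cusps. Then
\[
 Y(\C)=\SL_2(\Z)\backslash\bigl(\mathbb H\times\GL_2(\Z/M)\bigr)
      =\GL_2(\Q)^+\backslash\bigl(\mathbb H\times\GL_2(\A_f)\bigr)/U(M).
\]
The point $[z,h]$ is the curve $\C/(\Z+\Z z)$ with $\eta=h$, its homology being
identified with $\Z^2$ by $(a,b)\mapsto a-bz$. Put $y=\operatorname{Im}z$. For
$h\in\GL_2(\widehat\Z)$, the limit $y\to\infty$ is a cusp with Tate parameter
$\e(z/M)$. The complex points of the corresponding closed cusp are given by the
matrices $\diag(t,1)h$, $t\in(\Z/M)^\times$. This closed cusp meets the components
with $\ell=h^{-1}(1:0)$.

Let $\CH(\calX)_\C$ be the complexification of the group of real arithmetic
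divisors modulo the real span of the principal ones. We take
$dd^c=\frac i{2\pi}\partial\bar\partial$ and let $\Omega$ be the hyperbolic area form.
Put
\[
 \langle\ ,\ \rangle=d_M^{-1}\langle\ ,\ \rangle_{\rm GS},\qquad
 \int^*=d_M^{-1}\int_{\calX(\C)},\qquad\text{so that}\quad\int^*\Omega=\frac\pi6.
\]
Then
\begin{equation}\label{eq:pairing}
 \langle(D,g),A\rangle=d_M^{-1}\widehat{\deg}(A|_D)+\frac12\int^*g\,c_1(A).
\end{equation}
For $U\supset U(M)$, arithmetic divisors on $\calX_U$ are identified with
$U$-invariant ones on $\calX$. The stack pairing on $\calX_U$ is
$[\GL_2(\widehat\Z):U]\langle\ ,\ \rangle$. It therefore suffices to work with
$\langle\ ,\ \rangle$ and the constant $1/24$.

\subsection{The coefficients}
Let $\varphi$ be fixed by $U(M)$, and write $\varphi_h(x)=\varphi(h^{-1}xh)$. For
$x=\smat\xi ac{-\xi}$ put
\[
 \calR(x,z)=\frac{N|cz^2-2\xi z-a|^2}{2y^2},\qquad
 \beta_k(t)=\int_1^\infty e^{-tw}w^{-k}\,dw.
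\]
The Siegel and Kudla--Millson kernels are
\begin{align*}
 \theta_S(\tau,\varphi)&=v\sum_{x\in V}\varphi_h(x)e^{-2\pi v\calR(x,z)}q^{Q(x)},\\
 \theta_{\rm KM}(\tau,\varphi)&=\sum_{x\in V}\varphi_h(x)
  \Bigl(2v\bigl(\calR(x,z)+2Q(x)\bigr)-\frac1{2\pi}\Bigr)
  e^{-2\pi v\calR(x,z)}q^{Q(x)}.
\end{align*}
They have weights $-1/2$ and $3/2$. For $v\geq v_0>0$ and $y\geq1/2$, there are
$A,\epsilon>0$ with
\begin{equation}\label{eq:decay}
 \theta_S\ll vy,\qquad \theta_{\rm KM}\ll(vy)^Ae^{-\epsilon y^2/v},
\end{equation}
and the second bound also holds for each derivative. It is the usual
consequence of Poisson summation in $a$; see \cite[\S4]{Fu}, and
\cite[Section~4]{Du} for the dependence on $v$. In particular
$\theta_{\rm KM}\Omega$ is smooth on $\mathbb H\times\calX(\C)$.

Give a point $(E,\eta)$ of $Y$ the multiplicity $\sum_j\varphi(\eta^{-1}j\eta)$, where $j$
runs over the nonzero trace-zero elements of $\End(E)\otimes\Q$ with $N\deg j=m$.
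Let $\calZ(m,\varphi)$ be the Zariski closure of this divisor in $\calX$. It is zero
for $m\leq0$. It misses the closed cusps, since CM curves have potentially good
reduction.

Let $C(m,v,\varphi)$ be the cuspidal divisor whose coefficient at the cusp of $h$ is
\begin{equation}\label{eq:cuspcoefficient}
 g_h(m,v)=\frac{M\beta_{3/2}(4\pi|m|v)}{4\pi\sqrt{Nv}}
 \sum_{\xi\in\Q,\ -N\xi^2=m}\ \int_{\A_f}\varphi_h\smat\xi a0{-\xi}\,da.
\end{equation}
This depends only on the closed cusp. Finally put $n_0=\smat0100$ and regard
$V_p$ as a subspace of $V(\A_f)$. For $\ell=h^{-1}(1:0)$ with $h\in\GL_2(\Z_p)$, set
\begin{equation}\label{eq:up}
 u_{p,\varphi}(\ell)=\int_{\Q_p^\times}
   \bigl(\varphi_h(an_0)-\varphi(0)1_{\Z_p}(a)\bigr)\,d^\times a,
 \qquad \operatorname{vol}(\Z_p^\times)=1.
\end{equation}
This function is zero for almost all $p$.

\begin{definition}[Arithmetic special divisors]\label{def:coefficients}
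Put $F_m=\sum_{x\ne0,\,Q(x)=m}\varphi_h(x)\beta_1(2\pi v\calR(x,z))$, and let
$C_\infty$ be the sum of the closed cusps. For $m\ne0$ set
\[
 \widehat Z(m,v,\varphi)=\bigl(\calZ(m,\varphi)+C(m,v,\varphi),\,G_m\bigr),\qquad G_m=F_m.
\]
For $m=0$ set
\begin{gather*}
 \widehat Z(0,v,\varphi)=\Bigl(C(0,v,\varphi)-\frac{M\varphi(0)}6C_\infty
                 +\sum_p\calV_p(u_{p,\varphi}),\,G_0\Bigr),\\
 G_0=F_0+\varphi(0)\log\frac{4\pi y^2|\Delta(z)|^{1/3}}{e^{\gamma_0}Nv},
\end{gather*}
where $\gamma_0$ is Euler's constant.
\end{definition}

The transition maps between the schemes $\calX$ are finite and flat. These
divisors are therefore compatible with pullback, and their products under
$\langle\ ,\ \rangle$ do not depend on $M$.

\subsection{Restriction to a cusp}

\begin{lemma}[Cusp restrictions vanish]\label{lem:cusp}
Each $\widehat Z(m,v,\varphi)$ is an arithmetic divisor with a smooth metric. Its
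curvature is the $m$th coefficient of $\theta_{\rm KM}\Omega$, and its restriction to
each closed cusp has arithmetic degree zero.
\end{lemma}
\begin{proof}
Let $y\to\infty$. The vectors with $c\ne0$ contribute $O(e^{-\epsilon y^2})$ to $F_m$.
For $c=0$ we have $m=-N\xi^2$ and
\[
 2\pi v\calR(x,z)=\pi Nv(a+2\xi\operatorname{Re}z)^2/y^2+4\pi|m|v.
\]
If $\xi\ne0$, the summand is a Schwartz function of $(a+2\xi\operatorname{Re}z)/y$.
Poisson summation in $a$ thus gives
\[
 G_m=-g_h(m,v)\log|\e(z/M)|^2+o(1)\qquad(m\ne0).
\]

For $m=0$ put $\phi(a)=\varphi_h(an_0)$ and $D(s)=\sum_{a\in\Q^\times}\phi(a)|a|^{-s}$.
The series $D$ has residue $2\int_{\A_f}\phi$ at $s=1$, and $D(0)=-\phi(0)$. The terms
with $c=0$ sum to
\[
 \frac1{2\pi i}\int_{(1)}\frac{\Gamma(w)}wD(2w)\Bigl(\frac{y^2}{\pi Nv}\Bigr)^wdw
 =\frac{2y}{\sqrt{Nv}}\int_{\A_f}\phi+2D'(0)
     -\phi(0)\log\frac{y^2}{\pi e^{\gamma_0}Nv}+o(1).
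\]
Hence $G_0$ has the prescribed logarithmic singularity, with regular value
$2D'(0)+2\phi(0)\log2\pi$.

On $Y(\C)$ the assertion about curvature is Kudla's Green equation
\cite[\S11]{Ku}, together with $dd^c\log y^2=-\Omega/2\pi$. The curvature extends
smoothly and the regular parts are bounded. Elliptic regularity therefore
makes the regular parts smooth at the cusps.

The Tate parameter trivializes the normal bundle of a closed cusp. This
proves the last assertion for $m\ne0$. For $m=0$, the degree divided by
$[\Q(\zeta_M):\Q]$ is the average of
\[
 D'(0)+\phi(0)\log2\pi+\sum_p\log p\int_{\Q_p^\times}
                  \bigl(\phi(a)-\phi(0)1_{\Z_p}(a)\bigr)\,d^\times a
\]
over the $\widehat\Z^\times$-translates of $\phi$. The invariant Schwartz functions on
$\A_f$ are spanned by the $1_{t\widehat\Z}$ with $t\in\Q_{>0}$. For such a function
$D(s)=2t^{-s}\zeta(s)$, and the expression equals $\log t-\sum_pv_p(t)\log p=0$.
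\end{proof}

\section{Modularity at arbitrary level}\label{sec:modularity}

Modular units account for most of the vertical intersection numbers. The
remaining ones form unary theta series, which we treat first.

\subsection{Unstable orbital integrals}
Fix $x_0\in V$ with $x_0^2=-d<0$. Let $K=\Q[x_0]$, with quadratic character $\chi$.
For a prime $l$ put $\varepsilon(h)=\chi_l(\det h)$. If $l$ splits in $K$, we also allow
$\varepsilon(h)=u(h^{-1}\ell_0)$, where $\ell_0$ is an eigenline of $x_0$ and $u$ is locally
constant on $\mathbb P^1(\Q_l)$. The next lemma is a form of the transfer of
Labesse--Langlands \cite{LL}.

\begin{lemma}\label{lem:transfer}
The formula
\[
 \varphi^K(t)=\chi_l(t)|t|_l\int_{K_l^\times\backslash\GL_2(\Q_l)}
          \varphi(th^{-1}x_0h)\varepsilon(h)\,dh\qquad(t\ne0)
\]
defines an intertwining map from $\calS(V_l)$ to the Weil representation
$\calS(\Q_l)$ of the form $Ndt^2$.
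\end{lemma}
\begin{proof}
On $V_l\oplus\langle-Nd\rangle$ consider the distribution
\[
 \Lambda(f)=\iint f(th^{-1}x_0h,t)\,\chi_l(t)\varepsilon(h)\,|t|\,dh\,dt.
\]
Here $|t|\,dh\,dt$ is the measure on the null cone induced by Haar measure. It
suffices to show that $\Lambda$ is invariant under $\SL_2(\Q_l)$. Indeed,
$\varphi\mapsto\varphi^K$ is then an equivariant map into distributions. Each vector in
its image is fixed by small upper and lower unipotents. It thus has compact
support and compactly supported Fourier transform, so it is a Schwartz function.

Suppose that $l$ splits, and let $\alpha$ be the eigenvalue of $x_0$ on $\ell_0$. By the
Iwasawa decomposition, $\Lambda$ is an average, weighted by $u(\ell)$, of Haar measures
on the planes $\{(x,t):x|_\ell=t\alpha\}$. These are maximal isotropic subspaces, so
each of their Haar measures is invariant.

Suppose that $K_l$ is a field. The map
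$(x,t)\mapsto\smat01{-1}0(x+t\sqrt{-d})$ identifies our space with the Hermitian
$2\times2$ matrices, with the form $N\det$. Up to a constant it transforms $\Lambda$ into
\[
 f\longmapsto\sum_{a\in\Q_l^\times/\operatorname{Nm}K_l^\times}
       \chi_l(a)|a|^2\int_{K_l^2}f(aww^*)\,dw.
\]
Pairing $ww^*$ with a nonsingular Hermitian matrix gives a quaternary form $q(w)$
of square discriminant. Thus $aq\simeq q$, and by Weil's formula
$|a|^2\int\e_l(aq(w))\,dw$ is independent of $a$. The two terms cancel, so
$\widehat\Lambda$ is supported on the null cone.

The group $\SL_2(K_l)\times\Q_l^\times$ is transitive on the nonzero null vectors. It
acts on $\Lambda$ and on $\widehat\Lambda$ by the same character, which is not that of the
Dirac mass at $0$. Hence $\widehat\Lambda\in\C\Lambda$. Upper unipotents fix $\Lambda$, so the
perfect group $\SL_2(\Q_l)$ preserves the line $\C\Lambda$ and therefore fixes $\Lambda$.
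\end{proof}

\subsection{The four coordinates}
The classes $(0,f)$, with $f$ smooth and of mean zero on each component, form a
subspace of finite codimension in $\CH(\calX)_\C$. The $C^\infty$ topology on this
subspace makes $\CH(\calX)_\C$ a Fr\'echet space on which the pairing is
continuous.

\begin{theorem}[Modularity]\label{thm:modularity}
The series $\hPhi(\tau,\varphi)$ converges locally uniformly to a smooth modular family.
\end{theorem}
\begin{proof}
To a class we attach four coordinates: its image in $\Pic(Y)\otimes\C$, its
curvature, its degree on one closed cusp, and its products with the
$\mathcal C_{\mathfrak p,\ell}$ for $p\mid M$. Suppose that all four vanish. By
Manin--Drinfeld the class is trivial on $\calX_\Q$. It is then a sum of full fibres
over $\Z[\zeta_M]$ and a locally constant function. So it comes from
$\CH(\Z[\zeta_M])_\C\simeq\C$, and its cusp degree shows that it is zero. By elliptic
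regularity the coordinates define a closed embedding.

It is therefore enough to show that each coordinate of $\hPhi$ is the Fourier
series of a smooth modular family. For the first coordinate this is the
Gross--Kohnen--Zagier theorem in Borcherds' form \cite{Bo,McG}: for any even
lattice, the Heegner classes on the open curve form a holomorphic modular form
for the Weil representation. For the second and third it follows from
Lemma~\ref{lem:cusp}.

For the fourth, fix $p^n\Vert M$ and an embedding
$\overline\Q\to\overline\Q_p$. The functions on the set of primes $\mathfrak p\mid p$ are
spanned by the characters $\chi$ of $\Q_{>0}\backslash\A_f^\times$ that have conductor dividing
$M$ and satisfy $\chi_p=1$. Let $\calV_p(u,\chi)$ be $\calV_p(u)$ with the additional
weight $\chi(\mathfrak p)$.

\emph{The trivial character.}
For $k\leq n$ and $\ell'\in\mathbb P^1(\Z/p^k)$, let $\pi:E\to E'$ be the quotient by the
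cyclic subgroup of order $p^k$ labelled by $\ell'$. The function
$f=\pi^*\Delta(E')/\Delta(E)$ is a unit away from $p$ and the cusps. At the generic point
of $\mathcal C_{\mathfrak p,\ell}$, the map $\pi^*$ on differentials is a unit times the
order of the connected part of $\ker\pi$. Hence $\dv f$ is the sum of a cuspidal
divisor and $12\calV_p(u)$, where
\[
 u(\ell)=\max\{i\leq k:\ell\equiv\ell'\bmod p^i\}.
\]
These functions $u$ and the constants span all functions on $\mathbb P^1(\Z/p^n)$;
for the constants we use $f=p^{12}$. By \eqref{eq:pairing} and Lemma~\ref{lem:cusp},
\begin{equation}\label{eq:units}
 12\sum_m\langle\widehat Z(m,v,\varphi),\calV_p(u)\rangle q^m
       =\int^*\log|f|\,\theta_{\rm KM}(\tau,\varphi)\Omega,
\end{equation}
which is modular.

\emph{A nontrivial character.}
The product of $\mathcal C_{\mathfrak p,\ell}$ with a closed cusp, or with any $\calV_p(u')$,
is independent of $\mathfrak p$. Thus only the divisors $\calZ(m,\varphi)$ with $m>0$ pair
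nontrivially with $\calV_p(u,\chi)$.

The points with CM by $K=\Q[x_0]$ are the $[z_0,h]$ with
$h\in K^\times\backslash\GL_2(\A_f)/U(M)$, where $z_0$ is the fixed point of $x_0$. Up to a
constant, their contribution to the generating series is
\[
 \sum_{t\in\Q^\times}q^{Ndt^2}\sum_h\varphi(th^{-1}x_0h)\,\chi(\det h)\,g(h).
\]
Here $g(h)$ is the valuation at $[z_0,h]$ of a local equation of $\calV_p(u)$,
extended linearly in $u$. The factor $\chi(\det h)$ records the Weil pairing.

By Serre--Tate theory, $g(h)$ depends only on the $p$-divisible group with its
level structure. It is therefore invariant under the finite ideles of $K$ that
are trivial at $p$, and so is the factor involving $\varphi$. The inner sum thus
vanishes unless $\chi$ is trivial on norms, that is, unless $\chi$ is the character of
$K$.

In that case $p$ splits in $K$, the reduction is ordinary, and
$g(h)=u(h_p^{-1}\ell_0)$ for an eigenline $\ell_0$ of $x_0$. Since
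$\prod_{l<\infty}\chi_l(t)|t|_l=t^{-1}$, for $\varphi=\otimes\varphi_l$ the series is a fixed
multiple of
\begin{equation}\label{eq:unary}
 \sum_{t\in\Q}t\prod_l\varphi_l^K(t)\,q^{Ndt^2}.
\end{equation}
For almost all $l$ the function $\varphi_l^K$ is spherical with value $1$ at $t=1$, so
it equals $1_{\Z_l}$. Lemma~\ref{lem:transfer} shows that \eqref{eq:unary} is a
modular family of unary theta series.
\end{proof}

\section{The Eisenstein kernel and its local factors}\label{sec:Eis}

\subsection{Whittaker conventions}\label{subsec:Whittaker}
Write $T=[m_1,r,m_2]$ for $\smat{m_1}{r/2}{r/2}{m_2}$, with the measure
$dm_1\,dr\,dm_2$. On the dual variable $b\in\Sym_2$ use $db_{11}\,db_{12}\,db_{22}$. A
pair $\mathbf x=(x_1,x_2)$ has moment $Q(\mathbf x)=[Q(x_1),(x_1,x_2),Q(x_2)]$.
Quadratic spaces carry their self-dual measures.

Let $D$ be the quaternion division algebra over $\Q_p$. Put $V_p^+=V_p$ and
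$V_p^-=(D^{\tr=0},N\Nrd)$. Each nonsingular $T$ is represented by exactly one of
these spaces. Let $\calT_p^-$ be the open set of those represented by $V_p^-$.

The maps $\lambda(\varphi)(g)=(\omega(g)\varphi)(0)$ send $\calS((V_p^\pm)^2)$ onto submodules
$\Pi^\pm$ of the degenerate principal series $I_p(s)$ at $s=0$. We use three known
facts \cite[\S\S1--2]{Ku}, \cite[\S7]{GI}. First, $I_p(0)=\Pi^+\oplus\Pi^-$. Second,
Eisenstein series attached to holomorphic sections are holomorphic at $s=0$.
Third, such a series vanishes at $s=0$ if its archimedean section is the standard
one of weight $3/2$ and each finite section takes a value in $\Pi^+$ there.

Let $F_\varphi(T)$ be the density of the push-forward of $\varphi(\mathbf x)\,d\mathbf x$ under
$Q$. Then $\lambda(\varphi)(wn(b))=\gamma_p\widehat F_\varphi(b)$. Here $\gamma_p$ is the square of a
Weil index, and it is the same for $V_p^+$ and $V_p^-$. For nonsingular $T$ put
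\[
 W_T(s,\Phi)=\gamma_p^{-1}\int\Phi(wn(b),s)\,\e_p(-\tr Tb)\,db.
\]
A holomorphic section is fixed by an open subgroup of the Levi factor. Hence
$W_T$ is locally constant in $T$, uniformly in $s$. For all $s$ it is therefore the
restriction to nonsingular $T$ of a distributional Fourier transform. In
particular $W_T(0,\lambda(\varphi))=F_\varphi(T)$. Since $F_\varphi$ determines $\lambda(\varphi)$, we
obtain for $\Psi\in I_p(0)$
\begin{equation}\label{eq:criterion}
 \Psi\in\Pi^+\iff W_T(0,\Psi)=0\text{ for all }T\in\calT_p^-.
\end{equation}

If $T=Q(\mathbf x)$ with $\mathbf x\in V_p^2$, the local Siegel--Weil formula
\cite[Proposition~5.3.3]{KRY} reads
\begin{equation}\label{eq:localSW}
 F_\varphi(T)=|2|_p(1-p^{-2})\,O_p(T),\qquad
 O_p(T)=\int_{\PGL_2(\Q_p)}\varphi(h^{-1}\mathbf xh)\,dh,
\end{equation}
where $\PGL_2(\Z_p)$ has volume one. The constant does not depend on $N$. It is
found by taking $N=1$, $T=[0,1,0]$ and $\varphi=1_{L_{1,p}^2}$. This lattice has volume
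$|2|_p$, and it contains $p^3-p$ hyperbolic pairs modulo $p$.

At infinity, polar coordinates in the positive definite ternary space give the
value $8\pi^2q^T$ for $T>0$, where $q^T=\e(\tr TZ)$. The Weil indices in signatures
$(3,0)$ and $(1,2)$ differ by a sign, so $\prod_v\gamma_v=1$.

\subsection{The modified section}
For $g\in\Sp_4(\Q_p)$, let $\|g\|$ be the largest absolute value of a $2\times2$ minor
of its last two rows. One of these minors is $\delta(g)$. Put
$k(g)=\log_p(\|g\|/|\delta(g)|)\in[0,\infty]$. This function is invariant under $P$ on
the left and under the block subgroup $\SL_2(\Z_p)^2$ on the right. Set $\nu_0=0$,
and for $n\geq1$ set
\[
 \nu_n(g)=\begin{cases}k(g),&k(g)<n,\\ n+\frac1{p-1},&k(g)\geq n.\end{cases}
\]
Define $\Phi_n(g,s)=\lambda(\varphi)(g)\,\|g\|^{-s}p^{s\nu_n(g)}$. The series \eqref{eq:Eis}
has the section $\Phi_{v_p(R)}$ at $p$.

For $T=[m_1,r,m_2]\in\calT_p^-$ and $\varphi\in\calS(V_p^2)$, put
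\begin{equation}\label{eq:J}
 J(T,\varphi)=\int_{Q(x_1)=m_1}\int_{Q(x_2)=m_2}
      \frac{\varphi(x_1,x_2)}{|r-(x_1,x_2)|_p},
\end{equation}
with the measures $dx/dQ$ on the two quadrics. Here $m_1m_2\ne0$, and the
denominator never vanishes because $V_p$ does not represent $T$. So $J$ is
continuous on $\calT_p^-$.

\begin{proposition}[The local derivative]\label{prop:derivative}
Let $\varphi=\varphi_1\otimes\varphi_2$ with $\varphi_i\in\calS_{L_p}$. Let $R$ be admissible for $L$, and
let $n\geq v_p(R)$. Then $\lambda(\varphi)(\nu_{n+1}-\nu_n)\in\Pi^+$, and
\begin{equation}\label{eq:derivative}
 W_T'(0,\Phi_n)=\frac{\log p}{1-p^{-1}}\,J(T,\varphi)\qquad(T\in\calT_p^-).
\end{equation}
\end{proposition}
\begin{proof}
Put $\Psi=\lambda(\varphi)(\nu_{n+1}-\nu_n)$.

\emph{A lattice with a hyperbolic plane.}
If $L_p$ contains a unimodular hyperbolic plane $H$, then
$\calS_{L_p}\subset1_H\otimes\calS(\langle-N\rangle)$, and $1_H$ is fixed by $\SL_2(\Z_p)$.
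Consider the map sending $\varphi_1$ to the $\Pi^-$-component of $\Psi$. It is equivariant
for the cover of the first factor $\SL_2(\Z_p)$. If it were nonzero, then
$\calS(\langle-N\rangle)$ and $\calS(V_p^-)$ would share an irreducible representation of
this compact group. There would thus be a nonzero $\SL_2(\Z_p)$-invariant
\[
 f\in\calS(V_p^-\oplus\langle N\rangle)=\calS(D).
\]
Both $f$ and $\widehat f$ would be supported in the lattice
$\mathcal M=\{x:N\Nrd x\in\Z_p\}$. Then $f$ would be invariant under translation by
the dual lattice. That lattice strictly contains $\mathcal M$, a contradiction.

\emph{The other lattices.}
Now $a=v_p(R)$ satisfies $1\leq a\leq n$, and
\[
 (p-1)(\nu_{n+1}-\nu_n)=p\,1_{k\geq n+1}-1_{k\geq n}.
\]
Cut $\Psi$ into pieces according to the residue classes modulo $p^a$ of the
Lagrangian Grassmannian $P\backslash\Sp_4$. Only classes with $\delta\equiv0$ occur. In
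Pl\"ucker coordinates the locus $\delta=0$ is the Segre quadric
$\mathbb P^1\times\mathbb P^1$. So $\SL_2(\Z_p)^2$ permutes these classes transitively.

This group preserves $k$, $\Pi^+$ and $\calS_{L_p}^{\otimes2}$. We may therefore assume
that the class is $\{Pwn(b):b\in p^a\Sym_2(\Z_p)\}$. These $n(b)$ fix
$\calS_{L_p}^{\otimes2}$, so the piece is a constant multiple of
\[
 wn(b)\longmapsto1_{p^a\Z_p}(b_{11})\,1_{p^a\Z_p}(b_{22})\,
        \bigl(p\,1_{p^{n+1}\Z_p}-1_{p^n\Z_p}\bigr)(b_{12}).
\]
Its Fourier transform is supported where $v_p(m_i)\geq-a$ and $v_p(r)=-n-1$. There
$r^2-4m_1m_2\in r^2(1+4p^2\Z_p)$ is a square, also for $p=2$. Such a form is
isotropic and does not lie in $\calT_p^-$. Hence $\Psi\in\Pi^+$ by \eqref{eq:criterion}.

\emph{The derivative.}
By the first assertion, $W_T'(0,\Phi_n)$ is independent of $n\geq v_p(R)$ on $\calT_p^-$.
Since $0\leq\nu_n\leq k+1$ and $\nu_n\to k$, we have
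\[
 \gamma_p^{-1}\partial_s\Phi_n(wn(b),0)\longrightarrow
       \log p\cdot\widehat F_\varphi(b)\,v_p(b_{12})
\]
locally in $L^1$. Away from $r=0$, the Fourier transform of $v_p$ is
\[
 \sum_{i\in\Z}p^{-i}1_{|r|\leq p^i}=\frac1{(1-p^{-1})|r|}.
\]
The compact support of the measure $F_\varphi\,dT$ misses $\calT_p^-$. Convolution in $r$
therefore gives \eqref{eq:derivative} as an identity of distributions on
$\calT_p^-$. Both sides are continuous there.
\end{proof}

\begin{corollary}[The global kernel]\label{cor:kernel}
The function
\[
 \calK(\tau_1,\tau_2;\varphi_1,\varphi_2)=
 \partial_s\mathcal E_R(\diag(\tau_1,\tau_2),s,\varphi_1\otimes\varphi_2)\big|_{s=0}
\]
does not depend on the choice of $L$ and of the admissible integer $R$. It is
modular in each variable.
\end{corollary}
\begin{proof}
Changing one finite section by $s\Psi(s)$, with $\Psi(0)\in\Pi^+$, does not change the
central derivative. This follows from the vanishing recalled in
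Section~\ref{subsec:Whittaker}. Proposition~\ref{prop:derivative} therefore allows
us to replace $R$ by any multiple, which proves independence.

Modularity under $\Mp_2(\Z)$ follows from the invariance of $\delta$. Now let $b$ be a
rational diagonal matrix, and take $n$ large. Compare the right translate of
$\Phi_n$ by $n(b)$ with the section $\Phi_n$ attached to $\omega(n(b))\varphi$. They agree at
$s=0$. They have the same $W_T'(0)$ on $\calT_p^-$, because
$J(T,\omega(n(b))\varphi)=\e_p(\tr Tb)J(T,\varphi)$. By \eqref{eq:criterion}, their
difference is $s\Psi(s)$ with $\Psi(0)\in\Pi^+$. This proves modularity under rational
translations.
\end{proof}

\section{CM intersections on the Lubin--Tate tower}\label{sec:LT}

Let $W=W(\overline{\mathbb F}_p)$, and let $\mathbb G$ be the one-dimensional formal group
of height two over $\overline{\mathbb F}_p$. Thus $\End(\mathbb G)\otimes\Q=D$. Let $A_n$ be its
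deformation ring with Drinfeld structure of level $p^n$. This ring is regular,
and $A_n[1/p]$ is a Galois cover of $A_0[1/p]$ with group $\GL_2(\Z/p^n)$. For
$n\geq1$, the coordinates of the two basis points generate its maximal ideal
\cite[Chapter~5]{KM}.

Let $0\ne j\in V_p^-$, and let $\varphi\in\calS(V_p)$ be fixed by $U(p^n)$. Consider the
geometric points $\mathsf p$ of $A_n[1/p]$ to which $j$ lifts as a
quasi-endomorphism. After lifting the level structure to a basis $\eta$ of the
Tate module, we obtain $x_{\mathsf p}=\eta^{-1}j\eta\in V_p$. Let $\calZ_n(j,\varphi)$ be the
horizontal divisor with multiplicity $\varphi(x_{\mathsf p})$ at $\mathsf p$.

\begin{proposition}[The local intersection number; compare \cite{Li}]
\label{prop:LT}
Let $j_1,j_2\in V_p^-$ be linearly independent, with moment $T$. Then
\[
 \operatorname{Int}_p(T):=
 \frac{\calZ_n(j_1,\varphi_1)\cdot\calZ_n(j_2,\varphi_2)}{\#\GL_2(\Z/p^n)}
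 =\frac{J(T,\varphi_1\otimes\varphi_2)}{|2|_p(1-p^{-1})(1-p^{-2})}.
\]
\end{proposition}
\begin{proof}
Neither side changes when $Q$ is rescaled, so we take $N=1$. The left side is
independent of $n$ by the projection formula, so we may take $n$ large. Put
$\rho=(1-p^{-1})(1-p^{-2})$, so that $\#\GL_2(\Z/p^n)=p^{4n}\rho$.

\emph{A parametrization of the branches.}
Let $K=\Q_p(j)$, with ramification index $e_K$ and residue cardinality $q_K$. Give
$O_K$ volume one, and put
\[
 w=\operatorname{vol}(\Z_p+\Z_pj),\qquad \sigma=e_K(1-q_K^{-1}).
\]
Write $x_{\mathsf p}=\smat\xi ac{-\xi}$; here $a\ne0$ because $K$ is a field. Identify the
rational Tate module with $K$ so that the second basis vector is $1$. The first
is then $\zeta=(j+\xi)/a$. The Tate module is $\Lambda=\Z_p\zeta+\Z_p$, of volume $w/|a|$.

The vectors $x_{\mathsf p}$ in the support of $\varphi$ lie in a compact set. We can
therefore fix $i\geq1$, independently of $\mathsf p$ and $n$, with $p^iO_K\Lambda\subset\Lambda$.
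Let $\mathcal G$ be the isogenous formal group with Tate module $O_K$. It is a
Lubin--Tate group for $K$. Let $O^{(k)}$ be the ring of integers of its
$p^k$-division field over $KW$. This is a discrete valuation ring of rank
$\sigma p^{2k}$ over $W$.

Multiplication by $p^i\zeta$ and by $p^i$ gives isogenies
$f,f':\mathcal G\to\mathcal G_{\mathsf p}$, with $\deg f'=p^{2i}w/|a|$. Since $1+p^iO_K$
preserves $\Lambda$, the group $\mathcal G_{\mathsf p}$ and both isogenies are defined over
$O^{(i)}$. The level structure is $(f(t),f'(t))$, where $t$ is the division point
$p^{-n-i}\bmod O_K$. The coordinate of $t$ is a uniformizer of $O=O^{(n+i)}$.

We obtain a finite map $\operatorname{Spec}O\to\operatorname{Spec}A_n$. Write $[\mathsf p]$ for the
push-forward of the fundamental cycle. Comparing degrees over $W$ gives
\begin{equation}\label{eq:branches}
 \calZ_n(j,\varphi)=\frac1{\sigma p^{2n+2i}}\sum_{\mathsf p}\varphi(x_{\mathsf p})[\mathsf p].
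\end{equation}

\emph{The intersection of two branches.}
Apply this construction to $j_1$ and $j_2$, with the same $i$. The modules $O_1$ and
$O_2$ are Cohen--Macaulay of dimension one over $A_n$. So
$[\mathsf p_1]\cdot[\mathsf p_2]$ is the length of
\[
 B=O_1\otimes_{A_n}O_2=(O_1\otimes_WO_2)\big/
       \bigl(f_1(t_1)-f_2(t_2),\ f_1'(t_1)-f_2'(t_2)\bigr).
\]
Let $\overline B$ be the quotient of $\overline{\mathbb F}_p[[t_1,t_2]]$ by the reductions of these
two series. We have $\bar f=\zeta\bar f'$, with $\zeta\in K\subset D$. Thus $\overline B$ is the
coordinate ring of the kernel of the isogeny
$\smat{\zeta_1}{-\zeta_2}1{-1}\circ(\bar f_1'\times\bar f_2')$. Using
$\Nrd j=-\xi^2-ac$, one finds
\[
 \Nrd(\zeta_1-\zeta_2)=\frac{(x_{\mathsf p_1},x_{\mathsf p_2})-(j_1,j_2)}{a_1a_2}.
\]
With $r=(j_1,j_2)$, it follows that
\begin{equation}\label{eq:length}
 \operatorname{length}\overline B
 =\frac{\deg f_1'\,\deg f_2'}{|\Nrd(\zeta_1-\zeta_2)|}
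 =\frac{p^{4i}w_1w_2}{|r-(x_{\mathsf p_1},x_{\mathsf p_2})|}.
\end{equation}
By compactness this is at most an integer $C$ independent of $n$.

Put $\mathfrak m=(t_1,t_2)$. The maximal ideal of $O^{(i)}$ generates $t^{p^{2n}}O$, so
$B/\mathfrak m^{p^{2n}}\simeq\overline B/\mathfrak m^{p^{2n}}$. If $p^{2n}>C$, then
$\mathfrak m^CB=\mathfrak m^{C+1}B$, and Nakayama's lemma gives $B\simeq\overline B$. Now
\eqref{eq:branches} and \eqref{eq:length} yield
\begin{equation}\label{eq:sum}
 \calZ_n(j_1,\varphi_1)\cdot\calZ_n(j_2,\varphi_2)
 =\frac{w_1w_2}{\sigma_1\sigma_2p^{4n}}\sum_{\mathsf p_1,\mathsf p_2}
   \frac{\varphi_1(x_{\mathsf p_1})\varphi_2(x_{\mathsf p_2})}{|r-(x_{\mathsf p_1},x_{\mathsf p_2})|}.
\end{equation}

\emph{From the sum to the integral.}
The $\GL_2(\Z_p)$-orbits on the quadric $Q=Q(j)$ correspond to the orders
$\mathcal O\subset O_K$. Their measures are proportional to $[O_K^\times:\mathcal O^\times]$. By
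Gross \cite{Gr}, exactly $e_K[O_K^\times:\mathcal O^\times]$ geometric points of $A_0[1/p]$ have
endomorphism ring $\mathcal O$. Hence the number of $\mathsf p$ with $x_{\mathsf p}$ in a given
$U(p^n)$-orbit is proportional to the measure of that orbit.

We compute the ratio on the orbit of the maximal order, which accounts for
$e_Kp^{4n}\rho$ points. Write $O_K=\Z_p[\vartheta]$ and $j=b(\vartheta-\frac12\tr\vartheta)$, so that
$w=|b|$. The orbit consists of the $b(X-\frac12\tr\vartheta)$, where $X\in M_2(\Z_p)$ has
the characteristic polynomial of $\vartheta$. The reductions of these $X$ are nonscalar.
They are smooth points, and there are $\#\GL_2(\mathbb F_p)/\#(O_K/p)^\times$ of them.
The lattice $V_p\cap M_2(\Z_p)$ has volume $|2|^{1/2}$. Hence the orbit has measure
$|2|^{1/2}w\rho/(1-q_K^{-1})$.

Each point $\mathsf p$ thus carries the mass $|2|^{1/2}w/(\sigma p^{4n})$. For large $n$ the
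summand of \eqref{eq:sum} is constant on $U(p^n)$-orbits. So \eqref{eq:sum} equals
$p^{4n}|2|^{-1}J(T,\varphi_1\otimes\varphi_2)$. Division by $p^{4n}\rho$ completes the proof.
\end{proof}

\section{The full arithmetic doubling identity}\label{sec:global}

Define the product defect
\[
 \calD(\varphi_1,\varphi_2)=\langle\hPhi(\tau_1,\varphi_1),\hPhi(\tau_2,\varphi_2)\rangle
              -\tfrac1{24}\calK(\tau_1,\tau_2;\varphi_1,\varphi_2).
\]
It is bilinear on $\calS(V(\A_f))$. By Theorem~\ref{thm:modularity} and
Corollary~\ref{cor:kernel}, it is modular in each variable. We must show that it
vanishes.

\subsection{Holomorphy of the defect}

\begin{proposition}\label{prop:holomorphy}
The defect is holomorphic in $\tau_1$ and $\tau_2$.
\end{proposition}
\begin{proof}
By symmetry it suffices to apply $\mathsf L=-2iv_1^2\partial_{\bar\tau_1}$. Only the cuspidal
part of the divisor of $\widehat Z(m,v,\varphi)$ depends on $v$. Moreover,
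$v^2\partial_vG_m$ is the $m$th coefficient of $-\theta_S$. By \eqref{eq:pairing},
\eqref{eq:decay} and Lemma~\ref{lem:cusp},
\begin{equation}\label{eq:lowering}
 \mathsf L\langle\hPhi(\tau_1,\varphi_1),\hPhi(\tau_2,\varphi_2)\rangle
 =-\frac12\int^*\theta_S(\tau_1,\varphi_1)\theta_{\rm KM}(\tau_2,\varphi_2)\,\Omega
 =-\frac\pi{12}\,\mathcal I,
\end{equation}
where $\mathcal I$ is the mean value of $\theta_S\theta_{\rm KM}$ on $Y(\C)$.

On the analytic side we compare two archimedean sections on the big cell. We
absorb the diagonal entries of $b$ into $\tau_1,\tau_2$ and put
$Z=\smat{\tau_1}tt{\tau_2}$ with $t\in\R$. Apart from the factor $\gamma_\infty$, the standard
section is
\[
 f_s=\det(Z/i)^{-3/2}(v_1v_2)^{s/2}|\det Z|^{-s},\qquad\text{and}\qquad
 \mathsf Lf_s=\frac{sv_1}2\,\frac{\tau_1\bar\tau_2-t^2}{\det\bar Z}\,f_s.
\]
Choose coordinates $(x_+,x_-)\in\R\times\R^2$ on $V_\R$ with $2Q=x_+^2-|x_-|^2$ and
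$\calR=|x_-|^2$. Apart from the same factor, the Siegel--Weil section of
$\theta_S\theta_{\rm KM}$ is the Gaussian integral
\[
 v_1\int_{V_\R^2}\Bigl(2v_2x_{2,+}^2-\frac1{2\pi}\Bigr)
   \e\Bigl(\frac{Z[\mathbf x_+]-\bar Z[\mathbf x_-]}2\Bigr)d\mathbf x
 =-\frac{v_1}{2\pi}\,\frac{\tau_1\bar\tau_2-t^2}{\det\bar Z}\,f_0.
\]
Thus $\mathsf L\calK$ is $-\pi$ times the central value of the coherent Eisenstein series
attached to $\theta_S\theta_{\rm KM}$.

We now use the regularized Siegel--Weil formula in the boundary case
\cite{Ich}, \cite[\S1]{GQT}. For a ternary space in genus two, it states that this
central value is twice the regularized mean of the theta kernel over
$\mathrm O(V)(\Q)\backslash\mathrm O(V)(\A)$. Our kernel and its derivatives decrease
rapidly by \eqref{eq:decay}, so the regularized mean is the ordinary mean.

This equals the mean over $\mathrm{SO}(V)=\PGL_2$. Indeed, the archimedean function
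is even, and every $\mathrm{SO}(V_p)$-invariant distribution on $V_p^2$ is
$\mathrm O(V_p)$-invariant \cite[Appendix]{Ra}. Hence $\mathsf L\calK=-2\pi\mathcal I$. Together
with \eqref{eq:lowering} this gives $\mathsf L\calD=0$.
\end{proof}

We may now write $\calD=\sum\calD_{m_1,m_2}q_1^{m_1}q_2^{m_2}$ with constant coefficients.

\begin{lemma}\label{lem:Liouville}
Let $F$ be holomorphic on $\mathbb H$ and of weight $3/2$ for a congruence subgroup.
If all its Fourier coefficients of positive index vanish, then $F=0$.
\end{lemma}
\begin{proof}
The Fourier series converges on all of $\C$. Choose $\gamma$ in the group with lower
row $(c,d)$ and $c\ne0$. The identity $F(\gamma\tau)^4=(c\tau+d)^6F(\tau)^4$ persists on
$\C\setminus\{-d/c\}$. Hence $F(\tau)\to0$ as $|\tau|\to\infty$, and Liouville's theorem applies.
\end{proof}

\subsection{Test functions with regular support}
A pure tensor $\varphi_1\otimes\varphi_2$ is \emph{regular at $l$} if $\det Q(\mathbf x)\ne0$ on the
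support of its component at $l$.

\begin{proposition}\label{prop:regular}
If $\varphi_1\otimes\varphi_2$ is regular at two primes $l\ne l'$, then $\calD(\varphi_1,\varphi_2)=0$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:Liouville}, applied in each variable, it suffices to treat
$m_1,m_2>0$. The corresponding term of $\calK$ is $\sum_r\mathcal E_T'$, where
$T=[m_1,r,m_2]$ and $\mathcal E_T'$ is the derivative of the $T$th Fourier term of
$\mathcal E_R$. The sum converges absolutely because $\mathcal E_R$ is smooth.

\emph{Singular matrices.}
Choose a compact open set $\mathcal U$ of nonsingular matrices that contains the
moments of the support at $l$. Let $\mathsf e_l$ be the average of right translations by
the $n(b)$, $b\in\Sym_2(\Q_l)$, which acts on the $T$th Fourier term by $1_{\mathcal U}(T)$.
It fixes the section at $s=0$. So $1-\mathsf e_l$ sends the section to one divisible by
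$s$, and the same holds at $l'$. For singular $T$, the operator
$(1-\mathsf e_l)(1-\mathsf e_{l'})$ does not change the $T$th term. That term is therefore
$O(s^2)$, and $\mathcal E_T'=0$.

\emph{Finite places.}
Suppose that branches of $\calZ(m_1,\varphi_1)$ and $\calZ(m_2,\varphi_2)$ pass through a
geometric point $(E,\eta)$, with quasi-endomorphisms $\mathbf j=(j_1,j_2)$. One of
$l,l'$ differs from the characteristic, so $T=Q(\mathbf j)$ is nonsingular. Thus $E$ is
supersingular in some characteristic $p$, and the two divisors meet properly.
Moreover, $T>0$, and $p$ is the only prime with $T\in\calT_p^-$. By the Hasse
principle, every such $T$ is the moment of a pair $\mathbf j_0$ on a fixed supersingular
curve $E_0$.

Write $M=p^nM'$ with $p\nmid M'$. By Serre--Tate theory, the contribution of $T$ to
the product is
\[
 \log p\cdot\operatorname{Int}_p(T)\cdot\frac1{d_{M'}}\sum_{(E,\eta^p,\mathbf j)}
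        (\varphi_1\otimes\varphi_2)^p\bigl((\eta^p)^{-1}\mathbf j\,\eta^p\bigr).
\]
For each triple there is a quasi-isogeny $E\to E_0$ carrying $\mathbf j$ to $\mathbf j_0$, and
it is unique up to $\Q^\times$. The triples are thus indexed by
\[
 \Q^\times\backslash\bigl(\Z\times\GL_2(\A_f^p)/U(M')^p\bigr),
\]
where $\Z$ records the height at $p$. The element $p$ shifts the height by $2$, and
$\Z_{(p)}^\times\backslash(\A_f^p)^\times$ has volume $1/2$. So the last factor is
$\prod_{p'\ne p}O_{p'}(T)$.

On the other hand, $\prod_{p'}|2|_{p'}(1-p'^{-2})=3/\pi^2$. By \eqref{eq:localSW},
\eqref{eq:derivative} and Proposition~\ref{prop:LT},
\begin{equation}\label{eq:positiveT}
 \mathcal E_T'=8\pi^2q^T\,\frac{\log p}{1-p^{-1}}J(T,\varphi_p)\prod_{p'\ne p}F_{\varphi_{p'}}(T)
 =24\,q^T\log p\cdot\operatorname{Int}_p(T)\prod_{p'\ne p}O_{p'}(T),
\end{equation}
where $\varphi=\varphi_1\otimes\varphi_2$. Every other $T>0$ lies in $\calT_p^-$ for at least three
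primes, and then $\mathcal E_T'=0$. The finite intersections therefore cancel all
terms with $T>0$.

\emph{The infinite place.}
Take $v_1=v_2=v$. What remains of the product is
$S(v)=\frac12\int^*F_{m_1}*F_{m_2}$. It is a sum over independent pairs
$\mathbf x\in V^2$.

Let $z_i$ be the fixed point of $x_i$, so that
$\calR_i:=\calR(x_i,z)=2m_i\sinh^2d(z,z_i)$. The number
$\cosh d(z_1,z_2)=|(x_1,x_2)|/(2\sqrt{m_1m_2})$ exceeds $1$ and lies in a discrete set.
Hence $\calR_1+\calR_2\geq\epsilon>0$, uniformly in $\mathbf x$ and $z$. For $v\geq1$, the star
product of the two local Green functions is thus bounded by a constant times
\[
 ve^{-\pi\epsilon v}\bigl(\beta_1(\pi\calR_1)\delta_{z_2}
        +\beta_1(\pi\calR_2)(1+\calR_1)e^{-\pi\calR_1}\Omega\bigr).
\]
The sum of the bracket over $\mathbf x$ is integrable. It has logarithmic
singularities, and it decays like a Gaussian at the cusps because positive
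vectors have $c\ne0$. So $S(v)\to0$ as $v\to\infty$.

The same bound allows us to unfold $S(v)$. The result is a constant times
\[
 \sum_{r^2>4m_1m_2}\operatorname{ht}_\infty(T,v)\prod_pO_p(T),
\]
where $\operatorname{ht}_\infty$ is the integral of the local star product over $\mathbb H$. For
indefinite $T$ the archimedean Whittaker function vanishes at $s=0$. By Kudla's
theorem \cite[\S11]{Ku}, \cite[Theorem~1.3]{BY}, its derivative is an absolute
constant times $\operatorname{ht}_\infty(T,v)q^T$. By \eqref{eq:localSW}, the remaining
analytic terms also sum to a constant multiple of $S(v)q_1^{m_1}q_2^{m_2}$.

Thus $\calD_{m_1,m_2}$ is a constant multiple of $S(v)$. Since it is independent of
$v$, it is zero.
\end{proof}

\subsection{Removal of the support condition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi_1,\varphi_2$ be pure tensors, and let $m>0$. By Lemma~\ref{lem:Liouville} it
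suffices to show that the coefficient of $q_2^m$ in $\calD(\varphi_1,\varphi_2)$ vanishes.
Choose two primes $l,l'$ that are inert in $\Q(\sqrt{-Nm})$.

Let $x\in V_l$ have norm $m$. The plane $x^\perp$ is anisotropic. So a pair $(x',x)$
has nonsingular moment whenever $x'\notin\Q_lx$. On $\calS(x^\perp)$, evaluation at $0$
and integration are independent functionals. Since
$\calS(V_l)=\calS(\Q_lx)\otimes\calS(x^\perp)$, we can write
\begin{equation}\label{eq:split}
 \varphi_{1,l}=f_x+\omega_l(w)f_x',
\end{equation}
where $f_x$ and $f_x'$ vanish on the line $\Q_lx$, and $\omega_l(w)$ is a multiple of the
Fourier transform. By compactness, $x$ has a compact open neighbourhood $\mathcal U_x$
such that $f_x\otimes1_{\mathcal U_x}$ and $f_x'\otimes1_{\mathcal U_x}$ are regular.

Finitely many $\mathcal U_x$ cover the part of the support of $\varphi_{2,l}$ on which $Q=m$.
So $\varphi_{2,l}$ is a finite sum of functions, each supported in some $\mathcal U_x$, and of a
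function vanishing on the quadric $Q=m$. The last function does not contribute
to the coefficient of $q_2^m$, by modularity under rational translations. Argue
in the same way at $l'$. We are reduced to the case in which $\varphi_{2,l}$ and
$\varphi_{2,l'}$ are each supported in one such neighbourhood.

Now \eqref{eq:split}, used at $l$ and at $l'$, writes $\varphi_1$ as a sum of four terms
$\omega_l(w)^i\omega_{l'}(w)^{i'}\varphi'$ with $i,i'\in\{0,1\}$. In each term $\varphi'\otimes\varphi_2$ is
regular at both primes, so $\calD(\varphi',\varphi_2)=0$ by Proposition~\ref{prop:regular}.
The kernel of $\calD(\,\cdot\,,\varphi_2)$ is stable under $\Mp_2(\Z)$. Since $\SL_2(\Z)$ is
dense in $\SL_2(\widehat\Z)$, this kernel is also stable under $\omega_l(w)$ and
$\omega_{l'}(w)$. Hence $\calD(\varphi_1,\varphi_2)=0$.
\end{proof}

\subsection{Standard sections and heights}\label{subsec:consequences}

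\begin{proof}[Proof of Corollary~\ref{cor:X0}]
The group $\Gamma_0(N)(\widehat\Z)$ has index $\psi(N)$ and acts trivially on $L_N'/L_N$.
Apply Theorem~\ref{thm:main} with $R=1$.

For $\mu=0$ and $m\ne0$, our divisors and Green functions are the pullbacks of those
in \cite{Du}, whose positive special divisors are flat over $\Z$. At a cusp of
denominator $c\mid N$, the function $a\mapsto\varphi_h(an_0)$ is $1_{c^{-1}\widehat\Z}$. So
$u_{p,\varphi_0}=v_p(c)$ on the component through that cusp. In the notation of
\cite{Du}, this says that $\sum_p\calV_p(u_{p,\varphi_0})=B_N+\frac12\dv N$. Our constant
term is therefore
\[
 -2\widehat\lambda+(B_N,0)+(C_0(v),F_0(v))-(0,\log v),
\]
where $\widehat\lambda$ is the metrized Hodge bundle. This is the constant term used there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Choose a rational $T=[m_1,r,m_2]>0$ in $\calT_p^-$ that is represented by $L_{N,p'}$ for
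all $p'\ne p$, with $m_1m_2$ not a square. Choose $\mathbf x\in V_p^2$ whose moment $T_0$ is
nonsingular and has the same diagonal. Replace $(T,\mathbf x)$ by
$(p^{-2k}T,p^{-k}\mathbf x)$ with $k$ large. Then no element of $\calT_p^-$ is congruent to
$T_0$ modulo integral binary forms. Let $\varphi_{i,p}$ be the characteristic function of
a small neighbourhood of $x_i$.

Under $n(b)$, $b\in\Sym_2(\Z_p)$, the standard section at $p$ transforms by
$\e_p(\tr T_0b)$. Its Whittaker functions therefore vanish identically on $\calT_p^-$.

Every rational matrix $T'$ with diagonal $(m_1,m_2)$ is nonsingular. The $T'$th
terms of the standard and the modified derivative agree, unless $T'>0$ and $p$ is
the only prime with $T'\in\calT_p^-$. For such $T'$ the standard term is zero, and the
modified term is given by \eqref{eq:positiveT}. Its coefficient is nonnegative, and
it is positive for $T'=T$. So the two diagonal restrictions differ.
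\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:height}]
Let $\hPhi_{\rm MW}$ be the admissible extension of $\Phi_{\rm MW}$ with degree zero on one
closed cusp. By Manin--Drinfeld it has degree zero on every closed cusp. It is
therefore orthogonal to every class that is trivial on $Y$, and in particular to
$A=\hPhi-\hPhi_{\rm MW}$. Theorem~\ref{thm:main} gives
\[
 \tfrac1{24}\calK=\langle\hPhi_{\rm MW}(\tau_1,\varphi_1),\hPhi_{\rm MW}(\tau_2,\varphi_2)\rangle
        +\langle\hPhi(\tau_1,\varphi_1),A(\tau_2,\varphi_2)\rangle.
\]
The left side and the first term on the right have moderate growth. So all three
double Petersson integrals converge absolutely.

Fix $\tau_2$. Using the modular units of \eqref{eq:units}, write $A(\tau_2,\varphi_2)$ as a class
$(C,g)$ with $C$ cuspidal, plus a combination of the $\calV_p(u,\chi)$ with $\chi\ne1$. The
last term is then the sum of $\frac12\int^*g\,\theta_{\rm KM}(\tau_1,\varphi_1)\Omega$ and of unary
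theta series \eqref{eq:unary}.

As in \cite{Du}, termwise differentiation gives
$\theta_{\rm KM}=-\pi^{-1}\bigl(2i\partial_\tau-\frac1{2v}\bigr)\theta_S$. By Stokes' theorem,
$\theta_{\rm KM}$ is thus orthogonal to holomorphic cusp forms at each point of $Y(\C)$.
Since $g=O(y)$ at the cusps, \eqref{eq:decay} justifies exchanging the two
integrals. The last term therefore pairs to zero with $f_1$, and the formula
follows.
\end{proof}

\end{document}
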